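\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\grenade}{0^{\:\mid^{\!\!\!\bullet}}}
\newcommand{\pf}{\smallskip\noindent{\sc Proof.} }
\newcommand{\done}[1]{\hfill$\square$ {\scriptsize #1}\par\bigskip}
\newcommand{\clm}[1]{\bigskip\noindent{\bf #1.} }

\begin{document}
\setcounter{section}{1}

\begin{center}
{\Large\bf Mutual stationarity in extender models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
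The following is shown to hold in every weakly iterable model $L[E]$ with short extenders, whether or not the model can iterate itself. Let $\mu$ be regular and uncountable. Each successor cardinal $\kappa>\mu$ has pairwise disjoint stationary subsets $S^n_\kappa$, $n<\omega$, consisting of ordinals of cofinality $\mu$, such that

\noindent$\bullet$ if $A$ is the set of successor cardinals in an interval $(\mu,\lambda)$ and $f\colon A\to\omega$, then $(S^{f(\kappa)}_\kappa:\kappa\in A)$ is mutually stationary exactly when $f$ has finite range, and

\noindent$\bullet$ the same is true for every set $A$ of successor cardinals above $\mu$ which contains no successor of a subcompact cardinal.

\noindent This answers two questions of Schindler.
\end{abstract}

Let $S_\kappa\subseteq\kappa$ for each $\kappa$ in a set $A$ of regular uncountable cardinals. The sequence $(S_\kappa:\kappa\in A)$ is \emph{mutually stationary} if, for all large regular $\theta$, every structure on $H_\theta$ in a countable language has an elementary substructure $X$ with $\sup(X\cap\kappa)\in S_\kappa$ whenever $\kappa\in X\cap A$. Foreman and Magidor \cite{FM} proved that stationary sets of ordinals of cofinality $\omega$ are always mutually stationary, and that in $L$ this fails for cofinality $\omega_1$. Ben-Neria \cite{BN} showed from supercompact cardinals that consistently there is no counterexample of a fixed cofinality on the $\aleph_n$'s. For lower bounds on consistency strength see \cite{KW,ACW}.

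Schindler \cite{S01,S05} carried the counterexample from $L$ to the core model below $\grenade$ of \cite{habil}. The main theorem of \cite{S01} gives stationary sets $S^n_i\subseteq\aleph_{i+1}$ of a fixed uncountable cofinality such that choosing $n=f(i)$ yields a mutually stationary sequence just when $f$ has finite range. That paper asks whether this extends to Steel's core model \cite{CMIP}, and to fine structural models which cannot iterate themselves. We prove it for all weakly iterable models with short extenders. In addition our sets are disjoint, the set of cardinals may have gaps, and we determine the possible patterns on $\omega$-sequences. The sufficiency argument in \cite{S01} uses a lemma of Baumgartner \cite{baum} which applies to piecewise constant $f$, so we prove a version for those functions too.

The smallness hypothesis enters \cite{S01} in showing that the collapse of $X$ does not move in a comparison. We let it move. Our comparison takes place outside the model and carries along the mice attached to the ordinals $\sup(X\cap\kappa)$. This is related to Schlutzenberg's bicephali \cite{Schl1} and to the moving phalanxes of \cite{Steel}. The hulls which define our sets are modelled on \cite{FM}, and Lemma \ref{refl} uses the interpolation and extender fragment techniques of \cite{SZ}. Related hulls underlie the scales of \cite{ABN}.

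\medskip
Premice have Jensen's indexing and short extenders, which may be superstrong. We use the basic theory of \cite{Z,Steel}, and soundness includes solidity. An \emph{extender model} is a transitive model $W=L[E]$ of $\ZFC$ whose levels are sound premice. It is \emph{weakly iterable} if every countable premouse which embeds elementarily into a level of $W$ is $(k,\omega_1,\omega_1+1)$-iterable for all $k<\omega$. The strategies are only required to exist in $V$. Examples are the core model of \cite{habil} and, presented with Jensen's indexing (cf.\ \cite{Fuchs}), the core model of \cite{CMIP} and the models $M_n$.

We write $M|\beta$ for the level of $M$ of height $\beta$, and $M\|\beta$ for its passive version. An extender $F$ with critical point $\kappa$ is identified with its ultrapower map on $M|\kappa^{+M}$, and $\lambda(F)=F(\kappa)$. Fine structural theories $\Th_{k+1}$ are coded as sets of ordinals. If there is a largest $\eta<\hgt(M)$ with $M\|\eta\models\ZFC^-$, we call it $\eta(M)$ and put $M^-=M\|\eta(M)$. A $\Sigma_1$-elementary map $M\to M'$ sends $\eta(M)$ to $\eta(M')$ and is elementary from $M^-$ to $M'^-$. If the map is cofinal and $\eta(M')$ exists, then so does $\eta(M)$.

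Fix a weakly iterable $W$ and work in it. For an infinite cardinal $\nu$ let $D_\nu$ be the club of $\beta<\nu^+$ with $W\|\beta\prec W|\nu^+$. For $\beta\in D_\nu$ let $\C_\beta$ be the first level of height at least $\beta$ which projects to $\nu$. The following facts are standard; see \cite{SZ}.
\begin{enumerate}
\item[(1)] If $\beta\in D_\nu$ and $E_\beta\ne\emptyset$, then $\kappa=\crit(E_\beta)<\nu$ is measurable and $\cf(\beta)=\kappa^+$.
\item[(2)] If $\beta\in D_\nu$ and $E_\beta=\emptyset$, then $\beta=\nu^{+\C_\beta}$. Call the $n$ with $\rho_{n+1}(\C_\beta)=\nu<\rho_n(\C_\beta)$ the \emph{degree} of $\C_\beta$. Then $\cf(\beta)=\cf(\rho_n(\C_\beta))$. If $n=0$ and $\C_\beta$ has a top extender with critical point $\kappa<\nu$, this cofinality is $\kappa^+$.
\item[(3)] If $\nu$ is not subcompact, then $\{\beta<\nu^+:E_\beta\neq\emptyset\}$ is nonstationary.
\end{enumerate}

Two lemmas precede the main result. The first is a form of condensation.

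\begin{lemma}\label{cond}
Let $\beta\in D_\nu$ have cofinality $\omega$. Let $H$ be a $k$-sound premouse with $\rho_{k+1}(H)\le\nu<\rho_k(H)$ and $\nu^{+H}=\beta$. Suppose there is a $\Sigma_0^{(k)}$-preserving, cardinal preserving map with critical point $\beta$ from $H$ to a level $R$ of $W$ of the same type. Then $\C_\beta$ is the core of $H$. In particular $\C_\beta$ has degree $k$, and there is a $k$-embedding $\C_\beta\to H$ which is the identity on $\nu$.
\end{lemma}

\pf We use the following part of \cite[Theorem 9.3.2]{Z}. Suppose that $\sigma\colon H'\to R$ has the stated preservation properties and is the identity on $\rho_{k+1}(H')$. Then $H'$ is solid and its standard parameter is universal. If moreover $H'$ is sound and $\crit(\sigma)$ indexes no extender, then $H'$ is a level of $W$.

As $\nu$ is a cardinal, $\rho_\omega(H)=\nu$. So the core of $H$ is sound and has the same subsets of $\nu$ as $H$. Its map into $R$ has critical point $\nu$ or $\beta$. Neither indexes an extender, by (1). Hence the core is a level of $W$, and this level must be $\C_\beta$.
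\done{Lemma \ref{cond}}

A passive premouse $P$ with a cardinal $\nu$ is a \emph{$\nu$-stub} if $\eta(P)$ is a cardinal of $P$ above $\nu^{+P}$, the height of $P$ is $\eta(P)+\xi$ for some $\xi\le\nu$, and
\[
P=\Hull_1^P(\nu\cup\{\eta(P)\}),\qquad \nu\in\Hull_1^P(\xi\cup\{\eta(P)\}).
\]
We call $\xi$ the \emph{tail} of $P$. By diagonalization, $\Th_1^P(\nu\cup\{\eta(P)\})\notin P$. Given a regular uncountable $\mu\le\nu$, put
\[
G_\nu=\{\beta\in D_\nu:\cf(\beta)=\omega\text{ and }\C_\beta\text{ is a $\nu$-stub with tail}<\mu\}.
\]

\begin{lemma}\label{refl}
If $\beta^*<\nu^+$, $\cf(\beta^*)>\mu$ and $E_{\beta^*}=\emptyset$, then $G_\nu\cap\beta^*$ is nonstationary in $\beta^*$.
\end{lemma}

\pf Suppose not. Then $\beta^*\in D_\nu$. Let $M=\C_{\beta^*}$ have degree $n$. Choose $Y\prec W|\nu^+$ of size less than $\cf(\beta^*)$ such that $\mu\cup\{\mu,M\}\subseteq Y$, $Y\cap\cf(\beta^*)$ is transitive, and $\beta=\sup(Y\cap\beta^*)\in G_\nu$. Let $P=\C_\beta$ have tail $\xi$. Note that $P$ has degree $0$.

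\medskip
{\it Case 1.} $n>0$, or $M$ has no top extender with critical point below $\nu$.

Let $\sigma\colon H\to M$ be the interpolant determined by $Y$. Its range consists of the $f(a)$, where $a<\nu$ and $f\in Y$ is a function on $\nu$ of the kind used in $n$-ultrapowers of $M$. By the case hypothesis, the top extender of $H$, if any, is total. So $H$ is a premouse, and $\sigma$ satisfies the hypotheses of Lemma \ref{cond} with $k=n$ (cf.\ \cite{SZ}). Thus $n=0$, and there is a cofinal map $c\colon P\to H$ which is the identity on $\nu$. Now
\[
\gamma:=\sup(Y\cap\hgt(M))=\sup\sigma c[\hgt(P)]=\sigma c(\eta(P))+\xi .
\]
Hence $\gamma=y+\zeta$ for some $y\in Y$ and $\zeta<\mu$, so $\gamma\in Y$. This forces $\gamma=\hgt(M)$. Then $\cf(\hgt(M))<\mu$, contrary to (2).

\medskip
{\it Case 2.} $n=0$, and $M$ has a top extender $F$ with critical point $\kappa<\nu$.

Here $\cf(\beta^*)=\kappa^+$, so $\mu\le\kappa<\nu<\beta^*<\lambda(F)$. Let $\vartheta=Y\cap\kappa^+$. Then $\vartheta\in D_\kappa$, $W\|\vartheta\subseteq Y$, and $\cf(\vartheta)=\cf(\beta)=\omega$. Let $Q=\C_\vartheta$ have degree $k$. By (2), $F$ is continuous at $\rho_k(Q)$. Also $F(Q)$ is a level of $W$.

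Since $M$ is sound, there is a finite $s\subseteq\lambda(F)$ in $Y$, with $\nu\in s$, such that every element of $M$ has the form $F(f)(a,s)$ with $f\in W|\kappa^+$ and $a\in\nu^{<\omega}$. Let
\[
Z=\Hull_{k+1}^{F(Q)}(\nu\cup s\cup F(p_{k+1}(Q))).
\]
We check that $Z\cap\beta^*=\beta$. An element of $Y\cap\beta^*$ is represented by some $f\in W\|\vartheta$, and $F[Q]\subseteq Z$. As $Z\cap\beta^*$ is transitive, $\beta\subseteq Z$. Conversely, by the continuity of $F$, each element of $Z\cap\beta^*$ is $F(f)(a,s)$ for some $\kappa$-valued $f\in Q$ on a finite power of $\kappa$. Such an $f$ is in $Y$. The values of $F(f)(a,s)$ below $\beta^*$, for $a\in\nu^{<\omega}$, form a set of size at most $\nu$ in $M$. They therefore have a bound in $Y\cap\beta^*$.

Apply Lemma \ref{cond} to the collapse of $Z$. We get $k=0$ and a $\Sigma_1$-elementary $e\colon P\to F(Q)$ which is the identity on $\nu$. Its range is $\Hull_1^{F(Q)}(\nu\cup\{F(\eta(Q))\})$. Since $P$ is a stub and $\xi<\kappa$, we have $e(\nu)\in\ran(F)$. As $e(\nu)>\kappa$, it follows that $e(\nu)\geq\lambda(F)$. Thus
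\[
\ran(e)\cap[\nu,\lambda(F))=\emptyset.\tag{$*$}
\]

Let $t=\Th_1^Q(\kappa\cup\{\eta(Q)\})\subseteq\kappa$. Then $F(t)\cap\nu=\Th_1^P(\nu\cup\{\eta(P)\})$ is not in $W\|\beta$. But every subset of $\nu$ in $Y\cap M$ is in $W\|\beta$. Hence $t\notin Y$, and so $t\notin Q$. In a sound structure every good parameter generates, so $Q=\Hull_1^Q(\kappa\cup\{\eta(Q)\})$ and $F[Q]\subseteq\ran(e)$.

By $(*)$, $F(f)(a)<\nu$ for all $a\in\nu^{j}$ and all $f\colon\kappa^j\to\kappa$ in $Y$. By elementarity this holds for all such $f$ in $W$. The initial segment condition now gives $F{\restriction}\nu\in M$. This extender belongs to $Y$, hence to $W\|\beta$. Since $t\in W|\nu$, we get $F(t)\cap\nu\in W\|\beta$, a contradiction.
\done{Lemma \ref{refl}}

Call a set $A$ of successor cardinals above $\mu$ \emph{adequate} if, whenever $\nu$ is subcompact and $\nu^+\in A$, it contains $\kappa^+$ for each measurable $\kappa\in[\mu,\nu)$. The sets $\{\aleph_{i+1}:k\le i<\lambda\}$ of \cite{S01}, where $\mu=\aleph_k$, are always adequate. If there is no subcompact cardinal, every $A$ is adequate. A function on $A$ is \emph{piecewise constant} if $A$ splits into finitely many intervals on each of which it is constant.

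\begin{thm}\label{main}
The following holds in every weakly iterable extender model. Let $\mu$ be regular and uncountable. For each successor cardinal $\kappa>\mu$ there are two families $(S^n_\kappa:n<\omega)$ and $(T^n_\kappa:n<\omega)$, each consisting of pairwise disjoint stationary subsets of $\{\alpha<\kappa:\cf(\alpha)=\mu\}$, such that for all adequate $A$ and all $f\colon A\to\omega$,

\noindent$\bullet$ $(S^{f(\kappa)}_\kappa:\kappa\in A)$ is mutually stationary iff $f$ has finite range, and

\noindent$\bullet$ $(T^{f(\kappa)}_\kappa:\kappa\in A)$ is mutually stationary iff $f$ is piecewise constant.

\noindent Moreover, let $(\kappa_m:m<\omega)$ increasingly enumerate an adequate set, and let $\mathcal F\subseteq\omega^\omega$ be nonempty and closed under finite changes. Then there are such families $(U^n_{\kappa_m}:n<\omega)$ for which

\noindent$\bullet$ $(U^{f(m)}_{\kappa_m}:m<\omega)$ is mutually stationary iff $f\in\mathcal F$.
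\end{thm}

\pf We first define the sets. Given $\eta=\aleph_{\zeta+1}$, let $\zeta$ be the G\"odel code of $(\zeta_0,\zeta_1)$. Call the $\zeta_0$-th element of $W$ the \emph{label} of $\eta$. The label is uniformly definable over $W|\eta$, and every set labels arbitrarily large $\eta$. We consider only those $\eta$ whose label has the form $(\mu,g_\eta,x)$, with $g_\eta$ a function into $\omega$. Let
\[
X_\eta=\Hull_1^{W|(\eta+\mu)}(\mu\cup\{\eta\}).
\]
Then $X_\eta\cap W|\eta\prec W|\eta$. For a cardinal $\nu\ge\mu$ with $\nu\in X_\eta$ and $\nu^+<\eta$, put $\alpha(\eta,\nu)=\sup(X_\eta\cap\nu^+)$. For a class $\Gamma$ of functions let
\[
S^n_{\nu^+}(\Gamma)=\{\alpha(\eta,\nu):g_\eta\in\Gamma\text{ and }g_\eta(\nu^+)=n\}.
\]
The sets $S$, $T$ and $U$ are obtained from three choices of $\Gamma$. These are, respectively, the functions with finite range, the piecewise constant functions, and the functions $\kappa_m\mapsto f(m)$ with $f\in\mathcal F$.

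\clm{Claim 1} Let $\alpha=\alpha(\eta,\nu)$. For limit $\xi<\mu$ let $H_\xi=\Hull_1^{W|(\eta+\xi)}(\nu\cup\{\eta\})$ and $\beta_\xi=H_\xi\cap\nu^+$. On a club of $\xi$, the $\beta_\xi$ form a continuous increasing sequence of ordinals cofinal in $\alpha$. If $\xi$ is in this club and $\cf(\xi)=\omega$, then $\beta_\xi\in G_\nu$ and $H_\xi$ collapses to $\C_{\beta_\xi}$.

\pf For all large $\xi$ we have $\nu\in\Hull_1^{W|(\eta+\xi)}(\xi\cup\{\eta\})$. Then $\beta_\xi\in D_\nu$, and $\beta_\xi$ belongs to both $X_\eta$ and $H_{\xi+\omega}$. Since $X_\eta\subseteq\bigcup_\xi H_\xi$, the first assertion follows. We take the club to consist of limits of limit ordinals, so that $\cf(\beta_\xi)=\cf(\xi)$ on it.

The collapse $H$ of $H_\xi$ is a $\nu$-stub with tail $\xi$. If $\cf(\xi)=\omega$, its core is $\C_{\beta_\xi}$ by Lemma \ref{cond}. The core map is cofinal, so its range includes $\nu\cup\{\eta(H)\}$. Hence it is the identity.
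\done{Claim 1}

In particular $\cf(\alpha)=\mu$. If $\alpha(\eta,\nu)=\alpha(\eta',\nu)$, the two sequences agree at some $\xi$ of cofinality $\omega$ in both clubs. Then $(W|\eta,\nu)\equiv(W|\eta',\nu)$, so $g_\eta(\nu^+)=g_{\eta'}(\nu^+)$. This proves disjointness.

Next let $f\in\Gamma$ have domain $A$, and let $\mathfrak A$ be a structure on $H_\theta$. Choose $\eta>\theta$ with label $(\mu,f,\mathfrak A)$. Then $X=X_\eta\cap H_\theta\prec\mathfrak A$, and $\sup(X\cap\kappa)\in S^{f(\kappa)}_\kappa(\Gamma)$ for all $\kappa\in X\cap A$. This proves the three implications from right to left. It also shows that each of our sets is stationary.

For the converse implications, suppose that $A$ is adequate and that $(S^{f(\kappa)}_\kappa(\Gamma):\kappa\in A)$ is mutually stationary. Let $(\nu_m^+:m<\omega)$ be any increasing sequence from $A$. Take a large successor cardinal $\theta$ and a witness $N_0\prec W|\theta$ to mutual stationarity which contains $\mu$ and this sequence. Choose $\eta_m$ such that, writing $g_m=g_{\eta_m}$,
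\[
\sup(N_0\cap\nu_m^+)=\alpha(\eta_m,\nu_m),\qquad g_m\in\Gamma,\qquad g_m(\nu_m^+)=f(\nu_m^+).
\]
Let $N=\{h(\zeta):h\in N_0,\ \zeta<\mu\}$. Then $\mu\subseteq N\prec W|\theta$, and $N$ has the same supremum as $N_0$ in each $\nu_m^+$. Put
\[
Z_m=\Hull_1^{W|(\eta_m+\mu)}((N\cap\nu_m)\cup\{\eta_m\}).
\]

\clm{Claim 2} $Z_m\cap W|\nu_m^+=N\cap W|\nu_m^+$ for every $m$.

\pf We omit $m$ and use the notation of Claim 1. Let $D\in N_0$ be club in $\nu^+$. If $\nu$ is not subcompact, choose $D$ by (3) so that it contains no index of an extender. As $\cf(\alpha)>\omega$, for cofinally many $\xi$ the ordinal $\beta=\beta_\xi$ is in $G_\nu$ and is a limit point of $N_0\cap D$. We show that each such $\beta$ is in $N$.

Let $\beta^*=\min(N_0\setminus\beta)$, and assume $\beta<\beta^*$. Then $\beta^*\in D$, and $\beta$ belongs to every club subset of $\beta^*$ in $N_0$. If $\cf(\beta^*)\le\mu$, one such club is a subset of $N$, and we are done. Otherwise $G_\nu\cap\beta^*$ is stationary in $\beta^*$, so $E_{\beta^*}\ne\emptyset$ by Lemma \ref{refl}. Thus $\nu$ is subcompact, and by (1) $\cf(\beta^*)=\kappa^+$ for a measurable $\kappa\in N_0\cap[\mu,\nu)$. Then $\sup(N_0\cap\kappa^+)$ has the same cofinality as $\beta$, namely $\omega$. This is impossible, since $\kappa^+\in A$.

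So $\C_{\beta_\xi}\in N$ for cofinally many $\xi$. The collapse of $H_\xi$ fixes $W\|\beta_\xi$ pointwise. Hence $x\in W|\nu^+$ is in $Z$ iff, for some such $\xi$, $x$ lies in $W\|\beta_\xi$ and in the $\Sigma_1$ hull of $(N\cap\nu)\cup\{\eta(\C_{\beta_\xi})\}$ in $\C_{\beta_\xi}$. By the elementarity of $N$, this holds iff $x\in N$.
\done{Claim 2}

\noindent{\bf Claim 3.} There is $m_0$ such that for $m_0\le j\le m$, the structures $W|\eta_j$ and $W|\eta_m$ satisfy the same formulas with parameters from $N\cap(\nu_j+1)$.

\bigskip
Let us see why this finishes the proof. It gives $g_m(\nu_j^+)=f(\nu_j^+)$ for $m_0\le j\le m$. It also shows that first order properties of $g_m$ over $W|\eta_m$ do not depend on $m\ge m_0$.

In the case of $S$, if $f$ has infinite range, choose the $\nu_m$ so that the $f(\nu_m^+)$ are distinct. Then $|\ran(g_m)|$ is both eventually constant and unbounded, which is absurd. In the case of $T$, if $f$ is not piecewise constant, arrange $f(\nu_m^+)\ne f(\nu_{m+1}^+)$. The least number of pieces of $g_m$ then gives the same contradiction. In the case of $U$, take $\nu_m^+=\kappa_m$. The sequence of values of $g_m$ is one fixed member of $\mathcal F$ for all $m\geq m_0$, and $f$ is a finite modification of it.

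\bigskip\noindent{\sc Proof} of Claim 3. We use only the following about $\mu,\theta,N,(\nu_m),(\eta_m)$:
\begin{itemize}
\item $\theta$ and the $\eta_m$ are successor cardinals, and $\mu\subseteq N\prec W|\theta$;
\item $(\nu_m)\in N$ is an increasing sequence of cardinals $\geq\mu$;
\item $\nu_m\in X_{\eta_m}$, $\nu_m^+<\eta_m$, and Claim 2 holds.
\end{itemize}
Suppose such objects violate Claim 3. Let $\gamma$ be least such that $W|\gamma$ is passive, satisfies $\ZFC^-$, and believes that there is such a counterexample. Let $M$ be the collapse of $\Hull_1^{W|(\gamma+\omega)}(\emptyset)$. Then $M$ is countable and sound, $\rho_1(M)=\omega$, and $M$ has the same bounded subsets of $\eta(M)$ as $M^-$. By weak iterability $M$ has a $(0,\omega_1+1)$-strategy $\Sigma$. From now on we argue in $V$, and our objects denote a counterexample in $M^-$.

A \emph{bundle} is a triple $B=(Q,(\nu'_m)_{m<\omega},(P_m)_{m\in I})$, where $I\subseteq\omega$ and
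\begin{itemize}
\item $Q\models\ZFC^-$ is a passive premouse, and $(\nu_m')\in Q$ is an increasing sequence of cardinals of $Q$;
\item for $m\in I$, $P_m$ is a $\nu'_m$-stub and $P_m|\tau_m=Q|\tau_m$, where $\tau_m=(\nu'_m)^{+Q}=(\nu'_m)^{+P_m}$.
\end{itemize}
Let $\pi\colon Q_0\to N$ and $\sigma_m\colon P^0_m\to Z_m$ invert the collapses. By Claim 2 they yield a bundle $B_0$ with $I=\omega$, and $\sigma_m$ agrees with $\pi$ on $Q_0|\tau_m$ and at $\tau_m$.

Let $E$ be an extender over $Q$ with critical point $\kappa$. We form $\Ult(B,E)$ by taking the $0$-ultrapowers of $Q$ and of those $P_m$ with $\kappa\le\nu'_m$, and discarding the other $P_m$. If well-founded, this is a bundle. Indeed, $Q$ and $P_m$ have the same functions from $\kappa$ to $Q|\tau_m$, so the ultrapowers and their maps agree there. The ultrapower of $P_m$ is a stub because $\lambda(E)$ is at most the image of $\nu'_m$. The same applies to direct limits.

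We now describe a comparison of $M$ with $B_0$ in which there are choices to make. A \emph{run} consists of a padded normal $0$-maximal tree $\T$ on $M$ by $\Sigma$, with models $M_\alpha$, and a tree $\U$ of the same length, with models $Q_\alpha$. Some nodes of $\U$, including $0$, carry a bundle $B_\alpha$ with first component $Q_\alpha$. We write $\nu_m^\alpha,\tau^\alpha_m,P_m^\alpha,I_\alpha$ for its data. Each stage but the last has an index $\iota_\alpha$, and some stages have an exchange ordinal $\lambda_\alpha$.

Say that $m$ is \emph{due} at $\alpha$ if $\alpha$ carries a bundle, $m\in I_\alpha$, all earlier indices are at most $\tau^\alpha_m$, and $M_\alpha|\tau_m^\alpha=Q_\alpha|\tau_m^\alpha$. At stage $\alpha$ one of the following is done.
\begin{itemize}
\item \emph{Switch} at a due $m$. Put $\iota_\alpha=\tau^\alpha_m$, $\lambda_\alpha=\nu^\alpha_m+1$ and $Q_{\alpha+1}=P^\alpha_m$, and pad $\T$. The node $\alpha+1$ is a $\U$-successor of $\alpha$ of degree $0$. It carries no bundle, and there is no embedding from $Q_\alpha$ to $Q_{\alpha+1}$.
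\item \emph{Compare}, if neither of $Q_\alpha,M_\alpha$ is an initial segment of the other. Let $\iota_\alpha$ index their least disagreement. Each tree uses its extender with this index, and is padded if it has none. Padding retains the bundle, if any. If $\U$ uses $E$, put $\lambda_\alpha=\lambda(E)$, and let $\beta$ be least with $\lambda_\beta$ defined and $\crit(E)<\lambda_\beta$. Apply $E$ to the longest possible initial segment of $Q_\beta$, with the usual degree, which is $0$ as long as the branch has not dropped. If $\beta$ carries a bundle and there is no drop, $\alpha+1$ carries $\Ult(B_\beta,E)$.
\item \emph{Stop}, if one of $Q_\alpha,M_\alpha$ is an initial segment of the other. We then write $\alpha=\infty$.
\end{itemize}
At limits, $\U$ follows the branch supplied by Subclaim 1 and takes direct limits. A branch passes through at most one switch.

A switch changes nothing up to and including its index, which bounds the earlier indices. So the usual agreement holds. For $\beta<\alpha$ we have $M_\alpha|\iota_\beta=Q_\alpha|\iota_\beta$ and $\iota_\beta\le\iota_\alpha$, with strict inequality unless $\alpha$ is a switch. If $\T$ uses an extender at $\beta$, then $\iota_\beta$ is a cardinal of $M_\alpha$. If $\U$ uses an extender or switches at $\beta$, then $\iota_\beta$ is a cardinal of $Q_\alpha$. In particular, an extender sent back to a switch stage causes no drop.

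It follows that no extender used in one tree is an initial segment of an extender used in the other. Extenders used at the same stage differ and have the same length. If $E$, used at $\beta$, were an initial segment of an extender used at $\alpha>\beta$, the initial segment condition would put $E$ into $M_\alpha\|\iota_\alpha=Q_\alpha\|\iota_\alpha$. There it would collapse $\iota_\beta$. We refer to this fact as \emph{incompatibility}.

\clm{Subclaim 1} Branches for $\U$ can be chosen so that all its models and bundles are well-founded, whatever choices are made. With these branches, every run stops at a countable stage.

\pf We copy $\U$ to a padded normal tree $\U'$ on $M$ by $\Sigma$, with models $M'_\alpha$ and maps $\pi_\alpha$ from $Q_\alpha$ to an initial segment of $M'_\alpha$. If $\alpha$ carries a bundle, the branch of $\U'$ to $\alpha$ does not drop; let $i'$ be its embedding. Then $\pi_\alpha\colon Q_\alpha\to i'(M|\theta)$ is elementary, and for $m\in I_\alpha$ we also have a $\Sigma_0$-elementary map
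\[
\sigma^\alpha_m\colon P^\alpha_m\to i'(M|(\eta_m+\mu)).
\]
It sends $\eta(P^\alpha_m)$ to $i'(\eta_m)$, and it agrees with $\pi_\alpha$ on $Q_\alpha|\tau^\alpha_m$ and at $\tau^\alpha_m$.

We begin with $\pi$ and the $\sigma_m$. At a switch, $\U'$ is padded and $\pi_{\alpha+1}=\sigma^\alpha_m$. When $\U$ uses an extender, $\U'$ uses its $\pi_\alpha$-image, and we apply the shift lemma to each model being moved. The new maps on the components of a bundle agree as required, since they are given by the same formula on functions from the common part. By induction, $\pi_\alpha$ and $\pi_\beta$ agree on $Q_\beta\|\iota_\beta$ whenever $\beta<\alpha$ and $\lambda_\beta$ is defined. This is the agreement which the shift lemma needs.

Suppose an extender is applied at a switch stage $\beta$. Normality requires its copy to be applied at the first later stage at which $\U'$ is not padded. The model there is $M'_\beta$. There is no drop, as $\pi_\beta(\iota_\beta)$ is a cardinal of $M'_\beta$ below the index used at that stage. So the two trees have the same order, up to padding. Because $\theta$ and the $\eta_m$ are cardinals of $M$, the tree $\U'$ drops in model just when $\U$ does. Above a drop we have the ordinary copying construction. Thus $\Sigma$ supplies the branches, and the maps witness well-foundedness.

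In a run of length $\omega_1+1$ the indices would be cofinal in $\omega_1$, as there are no consecutive switches. The usual reflection argument, applied above the drops and the possible switch on the two last branches, would then contradict incompatibility.
\done{Subclaim 1}

\noindent{\bf Subclaim 2.} When a run stops, $Q_\infty\trianglelefteq M_\infty$, and the last branch of $\U$ does not drop.

\pf If $M_\infty$ is a proper initial segment of $Q_\infty$, it is sound, so it equals $M$. Then the real $\Th_1^M(\emptyset)$ is in $Q_\infty$. But every real of a model of $\U$ is in $Q_0\subseteq M$. So $Q_\infty\trianglelefteq M_\infty$.

To avoid proving closeness for the extenders of $\U$, we use a variant of an argument from \cite{Schl2}. Let $Q$ be $k$-sound, $\rho$ a limit ordinal, and $p$ a finite set of ordinals $\ge\rho$. Call $(\rho,p)$ a \emph{mark} of $Q$ if $\Th^Q_{k+1}(\rho\cup p)\notin Q$, while
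\[
\Th^Q_{k+1}(\zeta\cup(p\setminus(\zeta+1)))\in Q\quad\text{for all }\zeta\in\rho\cup p.
\]
There is at most one mark. For let $(\rho,p)$ and $(\rho',p')$ be marks. If $p=p'$, clearly $\rho=\rho'$. Otherwise let $\zeta=\max(p\triangle p')$, say $\zeta\in p'$. If $\zeta\ge\rho$, then $\rho\cup p\subseteq\zeta\cup(p'\setminus(\zeta+1))$. If $\zeta<\rho$, then $\rho'\cup p'\subseteq(\zeta+1)\cup p$. Either inclusion is a contradiction. If $Q$ is $(k+1)$-solid, its mark is $(\rho_{k+1}(Q),p_{k+1}(Q))$.

Suppose the last branch of $\U$ drops. Let $i\colon Q^*\to Q_\infty$ be the $k$-embedding from its last drop in model or degree. Then $Q^*$ is $(k+1)$-sound, and its mark $(\rho,p)$ has $\rho\le\crit(i)$. The map $i$ preserves solidity witnesses, and the two models have the same subsets of $\rho$. So $(\rho,i(p))$ is the mark of $Q_\infty$. The hull of $\rho\cup i(p)$ is $\ran(i)\neq Q_\infty$. Thus $Q_\infty$ is $k$-sound but not $(k+1)$-sound.

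It follows that $Q_\infty=M_\infty$ and that the last branch of $\T$ is nontrivial and has final degree $k$. The embedding from the last drop on that branch, or from $M$ if there is none, is the core map of $M_\infty$. By uniqueness of the mark, it equals $i$. The first extenders of these two embeddings violate incompatibility.
\done{Subclaim 2}

If $m$ is due at $\alpha$, let $R^\alpha_m$ be the longest initial segment of $M_\alpha$ all of whose subsets of $\nu^\alpha_m$ lie in $M_\alpha|\tau^\alpha_m$.

\clm{Subclaim 3} Suppose a run has stopped, and the last branch of $\U$ passes through a switch at $m$ made at stage $\alpha$. Then both $P^\alpha_m$ and $R^\alpha_m$ embed into $Q_\infty$ by cofinal $\Sigma_1$-elementary maps which are the identity on $\nu^\alpha_m+1$.

\pf Write $P,R,\nu,\tau$ for these objects and $Q$ for $Q_\infty$, and let $\xi$ be the tail of $P$. By Subclaim 2 and the choice of $\lambda_\alpha$, the branch gives the required map $P\to Q$. Hence $Q$ has the same subsets of $\nu$ as $P$, and
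\[
\rho_1(Q)\le\nu,\qquad\hgt(Q)=\eta(Q)+\xi,\qquad\nu\in\Hull_1^Q(\xi\cup\{\eta(Q)\}).
\]
If $\T$ uses no extender after stage $\alpha$, then $Q\trianglelefteq M_\alpha$, and so $Q=R$.

Otherwise $\tau$ is a cardinal in all models of $\T$ from the first such ultrapower on. So $Q$ is not a proper initial segment of $M_\infty$, and $Q=M_\infty$. Let $F$ be the first extender on the last branch of $\T$ which is used after stage $\alpha$. Then $\lambda(F)\geq\tau$. If $k$ is the final degree of the branch, then $\rho_k(Q)\ge\lambda(F)$, so $k=0$. Let $M^*$ be the model at the last drop in model or degree on the branch, with $M^*=M$ if there is none. Then $\rho_1(M^*)=\rho_1(Q)\le\nu$.

This drop does not come after $F$. If it did, we would have $M^*\trianglelefteq M_\beta$ for a node $\beta$ past $F$, with $\hgt(M^*)>\tau$. A drop in model would collapse $\tau$ in $M_\beta$. A drop in degree alone would give $\rho_1(M^*)=\rho_1(M_\beta)\ge\lambda(F)$.

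So the branch gives a cofinal $\Sigma_1$-elementary map $e\colon R'\to Q$, where $R'$ is the model to which $F$ is applied. Let $\kappa=\crit(F)$. The range of $e$ includes $\kappa$ and omits $[\kappa,\lambda(F))$. Being cofinal, it contains $\eta(Q)$ and cofinally many ordinals below $\xi$. Since $\xi\le\nu<\lambda(F)$, we get $\xi\le\kappa$. Hence $\nu\in\ran(e)$, and therefore $\nu<\kappa$.

All extenders $F'$ used in $\T$ before $\alpha$ have $\lambda(F')\le\nu$. So $F$ is applied at a node after $\alpha$, and by the choice of $F$ the model at that node is still $M_\alpha$. Thus $R'\trianglelefteq M_\alpha$. As $R'$ and $Q$ have the same subsets of $\nu$, we have $R'\trianglelefteq R$. If $R'\neq R$, then $R'=M^*$, and a new subset of $\nu$ is definable over $R'$, contrary to the definition of $R$. So $e$ is the desired map.
\done{Subclaim 3}

Given a run up to stage $\alpha$, call a due $m$ \emph{settled} if some continuation switches at $m$ at stage $\alpha$ and stops with the last branch of $\U$ passing through that switch. We now fix one run, by the following rule. At each stage, switch at the least due $m$ which is not settled. If there is no such $m$, compare or stop.

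The last branch of $\U$ in this run passes through no switch, for otherwise the run itself would show that the relevant $m$ was settled. By Subclaim 2 we obtain an embedding $i\colon Q_0\to Q_\infty\trianglelefteq M_\infty$, and all nodes of the branch carry bundles. Put
\[
\nu^*_m=i(\nu^0_m),\qquad\tau^*_m=i(\tau^0_m),\qquad\lambda^*=\sup_m\nu^*_m.
\]
Every index is a successor cardinal of $Q_\infty$ or the height of $Q_\infty$, so no index equals $\lambda^*$. Let $\gamma_m$ be the first stage with index above $\tau^*_m$, and $\delta$ the first stage with index above $\lambda^*$. In either case take $\infty$ if there is no such stage.

\clm{Subclaim 4} Consider the last branch of $\U$, or a final segment without drops of the branch of $\T$ to $\delta$. Suppose that $\nu^*_m$ is in the range of its embedding and that its first node is at most $\gamma_m$. Then $\gamma_m$ lies on it, and the embedding from $\gamma_m$ to its end is the identity on $\nu_m^*+1$.

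\pf Let $\beta$ be the least node from which the embedding is the identity on $\nu^*_m+1$. An extender $E$ applied on the segment before $\beta$ has $\crit(E)\le\nu^*_m$. The range of the embedding from the node where $E$ is applied contains $\nu^*_m$ and omits $[\crit(E),\lambda(E))$. So $\lambda(E)\le\nu^*_m$, and the index of $E$ is at most $\tau^*_m$. By minimality, $\beta$ is the first node, or is produced by such an $E$, or is a limit of nodes so produced. Hence $\beta\le\gamma_m$.

From $\beta$ on, the branch consists of padding until its end, or until a node $\beta'$ where the next extender is applied. In the latter case that extender has critical point above $\nu^*_m$. This gives $\iota_{\beta'}>\tau^*_m$, whether stage $\beta'$ uses an extender or is a switch. So $\gamma_m$ lies in this stretch of padding.
\done{Subclaim 4}

Apply this to $\U$. We get that $\gamma_m$ carries a bundle, $\nu_m^{\gamma_m}=\nu^*_m$, and $\tau_m^{\gamma_m}=\tau_m^*$. Also $m\in I_{\gamma_m}$: an extender on the branch which discards $P_m$ has critical point above $\nu^*_m$, and so is applied no earlier than $\gamma_m$. By the definition of $\gamma_m$, it follows that $m$ is due there. If the run switches at stage $\gamma_m$, it does so at a number greater than $m$. By our rule, then, \emph{$m$ is settled at $\gamma_m$}. Write $R_m=R_m^{\gamma_m}$.

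\clm{Subclaim 5} There is a premouse $R$ such that, for all large $m$, some $\Sigma_1$-elementary map $R_m\to R$ is the identity on $\nu^*_m+1$.

\pf We have $M_\delta\|\lambda^*=Q_\infty\|\lambda^*$. Suppose first that the indices of the extenders used in $\T$ before $\delta$ are bounded below $\lambda^*$. Then for large $m$ we have $M_{\gamma_m}=M_\delta$ and $R_{m+1}\trianglelefteq R_m$. So the $R_m$ are eventually constant.

Now suppose these indices are cofinal in $\lambda^*$. Then $\delta$ is a limit, and $M_\delta$ is a direct limit. The sequence $(\nu^*_m:m<\omega)$ belongs to $Q_\infty$. It therefore belongs to $M_\delta$, either because $\delta=\infty$ or, by acceptability, because it lies in $Q_\infty\|\iota_\delta=M_\delta\|\iota_\delta$. So the whole sequence is in the range of the embedding from a single node $\alpha_0<\delta$ past all drops. For large $m$ we have $\alpha_0\le\gamma_m$, and Subclaim 4 gives a map $M_{\gamma_m}\to M_\delta$ of the required kind.

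The indices just considered are cardinals of $M_\delta$. Hence $M_{\gamma_m}$, $M_\delta$ and $Q_\infty$ have the same subsets of $\nu^*_m$. Thus $R_m=M_{\gamma_m}$, and $R=M_\delta$ works.
\done{Subclaim 5}

Let $m$ be large. Since $m$ is settled at $\gamma_m$, Subclaim 3 provides a common target $Q$ for $P^{\gamma_m}_m$ and $R_m$. We thus have elementary maps
\[
M|\eta_m\ \longleftarrow\ (P^0_m)^-\ \longrightarrow\ (P_m^{\gamma_m})^-\ \longrightarrow\ Q^-\ \longleftarrow\ R_m^-\ \longrightarrow\ R^-.
\]
On $\nu^0_m+1$ the first agrees with $\pi$ and the second with $i$. The other three are the identity on $\nu^*_m+1$. So for each formula $\varphi$ and each tuple $a$ from $\nu^0_m+1$,
\[
M|\eta_m\models\varphi(\pi(a))\iff R^-\models\varphi(i(a)).
\]
The right side does not depend on $m$. Hence our objects satisfy Claim 3 in $M^-$, a contradiction.
\done{Claim 3, Theorem \ref{main}}

By Baumgartner's lemma \cite{baum}, changing finitely many terms of an $\omega$-sequence of stationary sets of cofinality $\mu$ does not affect its mutual stationarity. So the last part of Theorem \ref{main} realizes every nonempty pattern which can occur at all.

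Some questions are left. Adequacy was used only in Claim 2, and we do not know whether it can be dropped. Is the theorem true for a set consisting only of successors of subcompact cardinals? One may also ask about inaccessible cardinals. Some restriction is needed there, since stationary subsets of an $\omega$-sequence of measurable cardinals are always mutually stationary \cite{CFM}. Does the theorem extend to the inaccessibles which are not weakly compact?

\begin{thebibliography}{99}
\bibitem{ABN} D. Adolf and O. Ben-Neria, \emph{Approachable free subsets and fine structure derived scales}, arXiv:2101.12245.
\bibitem{ACW} D. Adolf, S. Cox and P. Welch, \emph{Lower consistency bounds for mutual stationarity with divergent uncountable cofinalities}, Israel J. Math. 228 (2018).
\bibitem{baum} J. Baumgartner, \emph{On the size of closed unbounded sets}, Ann. Pure Appl. Logic 54 (1991).
\bibitem{BN} O. Ben-Neria, \emph{On singular stationarity I (mutual stationarity and ideal-based methods)}, arXiv:1709.09835.
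\bibitem{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Canonical structure in the universe of set theory: part two}, Ann. Pure Appl. Logic 142 (2006).
\bibitem{FM} M. Foreman and M. Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. 186 (2001).
\bibitem{Fuchs} G. Fuchs, \emph{$\lambda$-structures and $s$-structures: translating the models}, and \emph{translating the iteration strategies}, Ann. Pure Appl. Logic 162 (2011).
\bibitem{KW} P. Koepke and P. Welch, \emph{Global square and mutual stationarity at the $\aleph_n$}, arXiv:0709.4127.
\bibitem{SZ} E. Schimmerling and M. Zeman, \emph{Characterization of $\square_\kappa$ in core models}, J. Math. Log. 4 (2004).
\bibitem{S01} R. Schindler, \emph{More on mutual stationarity}, arXiv:math/0104072.
\bibitem{habil} R. Schindler, \emph{The core model for almost linear iterations}, Ann. Pure Appl. Logic 116 (2002).
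\bibitem{S05} R. Schindler, \emph{Mutual stationarity in the core model}, in: Logic Colloquium '01, Lecture Notes in Logic 20, 2005.
\bibitem{Schl1} F. Schlutzenberg, \emph{A premouse inheriting strong cardinals from $V$}, arXiv:1506.04116.
\bibitem{Schl2} F. Schlutzenberg, \emph{The definability of $\mathbb E$ in self-iterable mice}, Ann. Pure Appl. Logic 174 (2023).
\bibitem{CMIP} J. Steel, \emph{The core model iterability problem}, Lecture Notes in Logic 8, Springer, 1996.
\bibitem{Steel} J. Steel, \emph{A comparison process for mouse pairs}, Cambridge University Press, 2022.
\bibitem{Z} M. Zeman, \emph{Inner models and large cardinals}, de Gruyter, 2002.
\end{thebibliography}

\end{document}
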